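\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{que}[equation]{Question}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On new small eigenvalues of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the topology of level sets to study the new spectrum of covers of hyperbolic surfaces. Every closed hyperbolic surface of genus two has at least four double covers with no new eigenvalue in $[0,\frac14]$. Every finite area surface of genus zero or one has a double cover whose new spectrum is bounded below by a positive absolute constant. This answers a question of Hatcher and Petri. In large genus we show that their negative result on double covers has a counterpart in every even degree.
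\end{abstract}

\maketitle

\section*{Introduction}
Unless stated otherwise, $S$ is a complete, connected, orientable hyperbolic surface of finite area. It has \emph{type} $(g,n)$ if it has genus $g$ and $n$ cusps. By its spectrum we mean that of $-\Delta$, where $\Delta=\dv\nabla$. An eigenvalue is \emph{small} if it is at most $\frac14$, the bottom of the spectrum of the hyperbolic plane $\mathbb H$.

On a finite cover of $S$, the Laplacian preserves the space of functions whose sum over each fibre is zero. Its spectrum on this space is the \emph{new spectrum} of the cover. The connected double covers $S_\varphi\to S$ correspond to the non-zero classes $\varphi\in H^1(S;\mathbb Z/2)$. The bottom of the new spectrum of $S_\varphi$ is
\begin{equation}
\lambda(S,\varphi)=\inf_f\frac{\int|\nabla f|^2}{\int f^2},
\end{equation}
where $f\ne0$ is smooth, has compact support and is \emph{anti-invariant}, that is, changes sign under the deck transformation. We put
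\begin{equation}
\Lambda(S)=\max_{\varphi\neq0}\lambda(S,\varphi).
\end{equation}

Marcus, Spielman and Srivastava \cite{MSS} proved the one-sided form of a conjecture of Bilu and Linial \cite{BL}: every finite graph has a double cover with no new adjacency eigenvalue above the spectral radius of its universal cover. The analogue for surfaces reads as follows.
\begin{que}\label{q:BL}
Is $\Lambda(S)\ge\frac14$ for every $S$?
\end{que}
This was asked by Sarnak, Hide and Magee, and a positive answer was conjectured by Golubev and Kamber (see \cite{HP} for references). Hatcher and Petri recently disproved the conjecture by pinching a homologically trivial pair of pants.
\begin{thm}[{\cite[Theorem 1.1]{HP}}]\label{t:HP}
Let $g\ge3$, or let $g=2$ and $n\ge1$. For every $\epsilon>0$ there is a non-empty open set of surfaces of type $(g,n)$ with $\Lambda(S)<\epsilon$.
\end{thm}
They also proved that $\Lambda(S)\ge\frac14$ for all surfaces of type $(0,4)$ and for some very thin closed surfaces of each genus. The same bound was known for the Bolza surface by work of Hide and Petri (see \cite{HP}). For the remaining types they ask:
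\begin{que}[{\cite[Question 1.5]{HP}}]\label{q:HP}
Does Theorem \ref{t:HP} extend to (a) genus zero with at least five cusps, (b) genus one, (c) closed surfaces of genus two?
\end{que}
We show that the answer is no in all three cases. In case (c) we prove the conjectured bound itself. Thus, for closed surfaces, the answer to Question \ref{q:BL} is positive exactly in genus two.

\subsection{Nodal domains and level sets}
Otal \cite{O} observed that the nodal domains of a small eigenfunction have negative Euler characteristic. Mondal \cite{M} used this to reduce the nodal set, on a surface of Euler characteristic $-2$, to a short list of systems of simple closed curves, and he matched these systems with pinched geodesics. We apply this idea to all level sets of an anti-invariant function. If the Rayleigh quotient is small, then some superlevel set has a component of negative Euler characteristic, and the corresponding system of geodesics has explicitly bounded length. We go through the possible systems and choose $\varphi$ so that none of them can occur.

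Level sets of anti-invariant functions also underlie the Cheeger inequality for double covers in \cite{HP}. That inequality cannot give $\frac14$ throughout genus two, since it falls short on the Bolza surface \cite[Proposition 1.4]{HP}. Our replacement, Proposition \ref{p:crit}, makes use of the total area.

\subsection{Higher degree}
Hall, Puder and Sawin \cite{HPS} extended the theorem of \cite{MSS} to covers of every degree. For a fixed surface and a fixed $\epsilon>0$, random covers of large degree have no new spectrum below $\frac14-\epsilon$ with high probability \cite{HM,MPH}. One may therefore hope to repair the conjecture by replacing $2$ with another fixed degree. We show that no even degree works.

\section{Results}
A closed surface of genus two has fifteen connected double covers.
\begin{thm}\label{t:two}
Let $S$ be a closed hyperbolic surface of genus two. Then $\lambda(S,\varphi)>\frac14$ for at least four classes $\varphi$. The number four is optimal.
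\end{thm}
\textbf{Sketch of proof.}
A new small eigenvalue produces a subsurface on which $\varphi$ vanishes and whose geodesic boundary has length at most $4.9$. If all separating geodesics are long, we exclude such subsurfaces by making $\varphi$ non-zero on a shortest non-separating geodesic. Otherwise we cut $S$ into two one-holed tori and run the argument on the double of each. There only symmetric subsurfaces have to be excluded.

\medskip
The method also settles Question \ref{q:BL} for the first types in (a) and (b).
\begin{thm}\label{t:low}
If $S$ has type $(1,1)$, $(1,2)$ or $(0,5)$, then $\Lambda(S)\ge\frac14$.
\end{thm}
In large genus we have the following negative result.
\begin{thm}\label{t:even}
Let $N\ge2$. In every sufficiently large genus there is a closed hyperbolic surface with the following property. Every connected cover of degree $2\le d\le N$ that is normal, or has even degree, has a new eigenvalue less than $\frac14$.
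\end{thm}
The last result answers (a) and (b), with a bound that does not depend on the number of cusps.
\begin{thm}\label{t:cusps}
Let $S$ have genus zero or one. Then $\Lambda(S)>\frac1{550}$. If $S$ has a pants decomposition by geodesics of length at most $2$, then $\Lambda(S)\ge\frac14$.
\end{thm}
\textbf{Sketch of proof.}
Cut $S$ along its short geodesics. The dual graph has at most one cycle, so $\varphi$ can be chosen piece by piece, non-zero on each piece and on all but two of its ends. A subsurface on which $\varphi$ vanishes then has few ends compared with the length of its boundary. In genus at most one, the number of ends controls the area.
\begin{rem}
By Theorems \ref{t:two} and \ref{t:cusps}, the list of types in Theorem \ref{t:HP} is complete. We do not decide whether $\Lambda(S)\ge\frac14$ for all surfaces of type $(0,n)$ with $n\ge6$, or of type $(1,n)$ with $n\ge3$. Theorem \ref{t:even} leaves open the case of non-normal covers of odd degree.
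\end{rem}

\section{Preliminaries}
We write $|\cdot|$ for the area of a region and for the length of its boundary. A geodesic and its length are denoted by the same letter.

\subsection{Geodesics}
By the collar theorem \cite[Chapter 4]{B}, a simple closed geodesic $a$ has an embedded collar of width $\arcsinh(1/\sinh\frac a2)$ on each side, and disjoint geodesics have disjoint collars. Two simple closed geodesics $a,b$ that cross satisfy $\sinh\frac a2\sinh\frac b2>1$.

An \emph{orthogeodesic} of a surface with geodesic boundary will mean a simple geodesic arc that is perpendicular to the boundary at both ends. Every essential simple arc is homotopic, with ends sliding on the boundary, to a unique orthogeodesic, which is shortest in its class. The next lemma is classical. Its proof is recalled in the appendix.
\begin{lem}\label{l:trig}
$(i)$ Consider a pair of pants with boundary lengths $a>0$ and $b,c\ge0$, where length zero means a cusp. The orthogeodesic $\eta$ from $a$ to itself satisfies
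\[
\sinh^2\tfrac\eta2\,\sinh^2\tfrac a4\ge\cosh\tfrac b2\,\cosh\tfrac c2 .
\]
$(ii)$ Distinct simple closed geodesics $a,b$ in the interior of a one-holed torus with geodesic boundary $s$ satisfy
\[
\sinh\tfrac a2\,\sinh\tfrac b2\ge\cosh\tfrac s4 .
\]
\end{lem}

\subsection{Geodesic subsurfaces}
Remove from $S$ a finite, possibly empty, set of disjoint simple closed geodesics. A union $Y$ of components of what remains is a \emph{geodesic subsurface}. We write $\ell(Y)$ for the boundary length of its completion in the path metric. Thus a geodesic with $Y$ on both sides gives two boundary components. The \emph{ends} of $Y$ are its cusps and its boundary components.

A loop is \emph{$\varphi$-trivial} if $\varphi$ vanishes on it. A subset of $S$ is $\varphi$-trivial if all loops in it are.
\begin{lem}\label{l:hull}
To every compact subsurface $A\subset S$ with smooth boundary one can assign a geodesic subsurface $Y(A)$, possibly empty, such that
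\[
\ell(Y(A))\le|\partial A|\qquad\text{and}\qquad |A|\le|Y(A)|+|\partial A| .
\]
If $A$ is $\varphi$-trivial, so is $Y(A)$. An isometry of $S$ that preserves $A$ preserves $Y(A)$.
\end{lem}
\begin{proof}
Add to $A$ all discs bounded by components of $\partial A$, and call the result $A'$. Then $A\subset A'$ and $\partial A'\subset\partial A$. Each component $B$ of $A'$ is $\pi_1$-injective. It is either a disc or a component of $A$ with discs attached, so it is $\varphi$-trivial if $A$ is.

If $\chi(B)<0$, replace each boundary curve of $B$ by the closed geodesic or the cusp homotopic to it. This gives a connected geodesic subsurface $Y_B$, isotopic to the interior of $B$, with $\ell(Y_B)\le|\partial B|$. If $\chi(B)\ge0$, let $Y_B$ be empty. The $Y_B$ are disjoint, and we let $Y(A)$ be their union. Only the area bound remains to be proved.

Lift $B$ isometrically to the cover $\mathbb H/\pi_1(B)$. Suppose first that this cover is $\mathbb H$ or a parabolic cylinder. In upper half-plane coordinates, the vector field $-y\partial_y$ on it has norm one and divergence one. Hence $|B|\le|\partial B|$. In the other cases the cover consists of a convex core of area $|Y_B|$ and some funnels. Let $r$ be the distance to the core. On the funnels, the field $\tanh(r)\partial_r$ has norm at most one and divergence one, and it vanishes on the boundary of the core. So the part of $B$ outside the core has area at most $|\partial B|$. Summing over $B$ finishes the proof.
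\end{proof}

\subsection{Level sets}\label{s:level}
Let $f$ be a smooth anti-invariant function on $S_\varphi$ with compact support. Then $|f|$ descends to a Lipschitz function $u$ on $S$, which is smooth where it is positive. By Sard's theorem, $A_t=\{u\ge t\}$ is a compact subsurface with smooth boundary for almost every $t>0$. The sign of $f$ separates the two sheets over $A_t$. Hence $A_t$ is $\varphi$-trivial, and so is
\[
Y_t=Y(A_t).
\]
We put $v(t)=|\{u>t\}|$. This equals $|A_t|$ for almost every $t$.

\section{Genus two: Proof of Theorem \ref{t:two}}
We start with a quantitative form of Otal's observation. The proof weights the level sets in the manner of Bossel \cite{Bo}.
\begin{prop}\label{p:crit}
Let $f$ be as in \S\ref{s:level}, and let $|S|<(1+\frac\pi2)L$. Suppose that, for almost every $t>0$, either $Y_t$ is empty or $\ell(Y_t)>L$. Then
\begin{equation}\label{e:quarter}
\int|\nabla f|^2\ge\frac14\int f^2 .
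\end{equation}
The inequality is strict if $|\{u>0\}|>L$.
\end{prop}
\begin{proof}
Put $I(x)=\min(x,L)$. By Lemma \ref{l:hull}, for almost every $t$,
\begin{equation}\label{e:iso}
|\partial A_t|\ge I(v(t)),
\end{equation}
with strict inequality if $v(t)>L$. Define $M$ on $[0,|S|]$ by
\[
M(x)=\frac12\quad(x\le L),\qquad
M(x)=\frac12\tan\Big(\frac\pi4+\frac{x-L}{2L}\Big)\quad(x\ge L).
\]
By the assumption on $|S|$, the function $M$ is positive, bounded and non-decreasing. On both intervals $(IM)'=\frac14+M^2$. Hence
\begin{equation}\label{e:ric}
I(x)M(x)-\int_0^xM^2=\frac x4 .
\end{equation}
Let $m=M\circ v\circ u$. We integrate the pointwise inequality $|\nabla u|^2\ge2mu|\nabla u|-m^2u^2$. The coarea formula and \eqref{e:iso} give
\[
\int_S2mu|\nabla u|=\int_0^\infty2t\,M(v(t))\,|\partial A_t|\,dt
\ge\int_0^\infty2t\,(IM)(v(t))\,dt .
\]
The decreasing rearrangement $u^*$ of $u$ satisfies $v(u^*(x))\le x$. Since $M$ is non-decreasing,
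\[
\int_{\{u>t\}}m^2=\int_0^{v(t)}M\big(v(u^*(x))\big)^2dx\le\int_0^{v(t)}M^2 .
\]
Moreover $\int_Sm^2u^2=\int_0^\infty2t\big(\int_{\{u>t\}}m^2\big)dt$. Combining these facts with \eqref{e:ric}, we get
\[
\int_S|\nabla u|^2\ge\int_0^\infty2t\,\frac{v(t)}4\,dt=\frac14\int_Su^2 ,
\]
which is \eqref{e:quarter}. If $|\{u>0\}|>L$, then \eqref{e:iso} is strict for almost all small $t$, and so \eqref{e:quarter} is strict.
\end{proof}
When $|S|=4\pi$ we may take $L=4.9$, because $4\pi<12.57$ and $4.9\,(1+\frac\pi2)>12.59$.

We also need a version with boundary. Let $P$ be a connected hyperbolic surface of area $2\pi$ with non-empty compact geodesic boundary, possibly with cusps. For $0\ne\varphi\in H^1(P;\mathbb Z/2)$, let $\lambda^N(P,\varphi)$ be the infimum of the Rayleigh quotient over anti-invariant $H^1$ functions on $P_\varphi$, with no boundary condition. If $S$ is cut into such surfaces $P_i$ and $\varphi$ is non-zero on each, then
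\begin{equation}\label{e:bracket}
\lambda(S,\varphi)\ge\min_i\lambda^N(P_i,\varphi).
\end{equation}
Let $DP$ be the double of $P$, and pull $\varphi$ back to it by the folding map $DP\to P$. Call a subset of $DP$ \emph{symmetric} if the reflection in $\partial P$ preserves it.
\begin{claim}\label{c:double}
Suppose that $\ell(Y)>4.9$ for every non-empty, symmetric, $\varphi$-trivial geodesic subsurface $Y$ of $DP$. Then $\lambda^N(P,\varphi)\ge\frac14$, with strict inequality if $P$ is compact.
\end{claim}
\begin{proof}
The cover $(DP)_\varphi$ is the double of $P_\varphi$. An anti-invariant $H^1$ function on $P_\varphi$ extends to it by even reflection. The extension is an $H^1$ limit of smooth compactly supported functions with the same two symmetries. For these functions $Y_t$ is symmetric by Lemma \ref{l:hull}, so Proposition \ref{p:crit} applies. If $P$ is compact, the infimum is attained by a Neumann eigenfunction. Its extension is an eigenfunction, so it is smooth and non-zero almost everywhere. The strict case of the proposition then applies.
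\end{proof}
Suppose that a geodesic in the frontier of a symmetric $Y$ crosses $\partial P$. It then meets its mirror image, and so coincides with it. Therefore it is the double of an orthogeodesic of $P$.
\begin{prop}\label{p:torus}
Let $T$ be a one-holed torus with geodesic boundary $s$, where $\cosh\frac s4\le2.42$. Let $a_0$ be a shortest simple closed geodesic in the interior of $T$. If $\varphi(a_0)=1$, then $\lambda^N(T,\varphi)>\frac14$.
\end{prop}
\begin{proof}
Put $c=\cosh\frac s4$. A $\varphi$-trivial interior simple closed geodesic $a$ differs from $a_0$ and is no shorter. By Lemma \ref{l:trig}$(ii)$,
\begin{equation}\label{e:a}
\sinh^2\tfrac a2\ge c>1,\qquad\text{so that}\quad a>1.76 .
\end{equation}
The complement of an orthogeodesic $\eta$ in $T$ is an annulus. It contains exactly one simple closed geodesic, say $a_\eta$. Cut $T$ along $a_\eta$ and apply Lemma \ref{l:trig}$(i)$. This gives
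\[
\sinh^2\tfrac\eta2\ge\frac{\cosh^2(a_\eta/2)}{c^2-1}.
\]
The right side is at least $1/(c^2-1)>0.2$. If $a_\eta$ is $\varphi$-trivial, it is at least $1/(c-1)>0.7$ by \eqref{e:a}. Since $\sinh^2(0.43)<0.2$ and $\sinh^2(0.75)<0.7$,
\begin{equation}\label{e:eta}
\eta>0.86\ \text{ always},\qquad \eta>1.5\ \text{ if }\varphi(a_\eta)=0 .
\end{equation}

Let $Y$ be as in Claim \ref{c:double}. By symmetry, $Y$ meets the interior of $T$. We distinguish three cases, according to the number of orthogeodesics of $T$ in the frontier of $Y$.

\emph{None.} As $\varphi(a_0)=1$, the set $Y$ does not contain the interior of $T$. So its frontier meets that interior in a single closed geodesic $a$, and $Y$ lies on both sides of $a$. Then $a$ is $\varphi$-trivial. Counting the mirror image, $\ell(Y)\ge4a>7$.

\emph{One, say $\eta$.} If $a_\eta$ is not in the frontier, then $Y$ contains the interior of the annulus $T\setminus\eta$, and $\ell(Y)=4\eta$. Otherwise $Y$ contains the interior of one of the two halves into which $a_\eta$ cuts this annulus, and $\ell(Y)\ge2\eta+2a_\eta$. In both cases $a_\eta$ is $\varphi$-trivial. So $\ell(Y)>6$ by \eqref{e:a} and \eqref{e:eta}.

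\emph{At least two.} Two disjoint, non-homotopic essential arcs cut $T$ into a disc. So the frontier cuts $T$ into right-angled polygons, whose sides are alternately orthogeodesics and arcs of $s$. By Gauss--Bonnet, each polygon has at least six sides. Now $Y$ contains the interior of one polygon and of its mirror image. Hence $\ell(Y)>6\cdot0.86>5$.

In every case $\ell(Y)>4.9$, and Claim \ref{c:double} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Suppose first that $S$ has a separating simple closed geodesic $s$ with $\cosh\frac s4\le2.42$. Choose shortest interior simple closed geodesics $a_1,a_2$ in the two one-holed tori bounded by $s$. Four classes satisfy $\varphi(a_1)=\varphi(a_2)=1$. For each of them, $\lambda(S,\varphi)>\frac14$ by Proposition \ref{p:torus} and \eqref{e:bracket}.

From now on suppose that
\begin{equation}\label{e:long}
\cosh\tfrac s4>2.42\quad\text{for every separating simple closed geodesic }s .
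\end{equation}
In particular every such $s$ is longer than $4.9$. Let $a$ be a shortest non-separating simple closed geodesic. Take any of the eight classes with $\varphi(a)=1$.
\begin{claim}
Every non-empty connected $\varphi$-trivial geodesic subsurface $Y$ satisfies $\ell(Y)>4.9$.
\end{claim}
Since $\varphi\ne0$, the frontier $\mu$ of $Y$ is not empty. By \eqref{e:long} we may assume that all its curves are non-separating. The boundary components of $Y$ add up to zero in homology, so there are at least two. This proves the claim if $a>2.45$. Assume therefore that $a\le2.45$.

If $\mu$ has one or two curves, then $Y=S\setminus\mu$. If it has three, then $S\setminus\mu$ consists of two pairs of pants with the same boundary curves. In either case $\varphi$ vanishes on $H_1(S\setminus\mu;\mathbb Z/2)$. The image of this group in $H_1(S;\mathbb Z/2)$ consists of the classes that have even intersection number with every curve of $\mu$. As $\varphi(a)=1$, some boundary component of $Y$ meets $a$ an odd number of times. Since the boundary is null-homologous, at least two do.

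Let $b$ be one of them. If $b$ meets $a$ at least three times, the collar theorem gives
\[
b\ge6\arcsinh(1/\sinh1.225)>3.6 .
\]
If $b$ meets $a$ once, then $a$ and $b$ lie in a one-holed torus bounded by a separating geodesic. By Lemma \ref{l:trig}$(ii)$ and \eqref{e:long},
\[
\sinh\tfrac a2\,\sinh\tfrac b2>2.42>\sinh^2(1.225)=2.4186\ldots
\]
Either way $b>2.45$, and the claim follows.

\smallskip
Now apply Proposition \ref{p:crit} to an eigenfunction that realizes $\lambda(S,\varphi)$. It is non-zero almost everywhere, so $\lambda(S,\varphi)>\frac14$.

To see that four is optimal, pinch a separating curve together with a non-separating curve $a_i$ on each side of it, $i=1,2$. Eleven non-zero classes vanish on $a_1$ or on $a_2$. Each of them vanishes on a pair of pants whose boundary lengths tend to zero. For these classes $\lambda(S,\varphi)\to0$, by \cite[Lemma 2.1]{HP}.
\end{proof}

\subsection{Proof of Theorem \ref{t:low}}
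In each case, $Y$ denotes a non-empty connected $\varphi$-trivial geodesic subsurface.

\emph{Type $(1,1)$.} Choose $\varphi$ non-zero on a shortest simple closed geodesic $a_0$. Then $Y=S\setminus a$ for a $\varphi$-trivial geodesic $a$. This geodesic crosses $a_0$ and is no shorter, so $\ell(Y)=2a>4\arcsinh1>3$. Apply Proposition \ref{p:crit} with $L=3$.

\emph{Type $(1,2)$.} We take $\varphi$ non-zero on the loops around both cusps, so that $Y$ has no cusp. The complement of $\overline Y$ then has area $2\pi$ and contains both cusps. It is therefore a pair of pants bounded by a separating geodesic. If \eqref{e:long} holds, then $\ell(Y)>4.9$ and Proposition \ref{p:crit} applies.

Otherwise, cut $S$ along a geodesic that violates \eqref{e:long}. We obtain a one-holed torus $T$ and a pair of pants $P$. We are still free to choose $\varphi$ on $T$ as in Proposition \ref{p:torus}. The double $DP$ is a sphere with four cusps, and $\varphi$ is non-zero around each of them. Every non-empty geodesic subsurface of $DP$ has a cusp, so none is $\varphi$-trivial (this is the argument of \cite[Theorem 1.2]{HP}). Claim \ref{c:double} and \eqref{e:bracket} give the result.

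\emph{Type $(0,5)$.} A shortest simple closed geodesic $a$ separates two cusps $p,q$ from the other three. Let $\varphi$ be non-zero around every cusp except $p$. The ends of $Y$ divide the five cusps into at least three non-empty sets, each with an even number of cusps other than $p$. These sets must be $\{p\}$ and two pairs. So $Y$ has two boundary geodesics $b,b'$, where $b$ encloses $q$ and one further cusp different from $p$. In particular $b$ crosses $a$.

Put $\tau=\sinh\frac a4$. The geodesic $b$ contains an essential arc on each side of $a$. By Lemma \ref{l:trig}$(i)$, the arc on the side of $p$ and $q$ has length at least $2\arcsinh(1/\tau)$. The arc on the other side separates one cusp from two. Its orthogeodesic lies in a pair of pants whose ends are $a$, a cusp, and a geodesic no shorter than $a$. Since $\cosh\frac a2=1+2\tau^2$, this arc has length at least $2\arcsinh\sqrt{2+\tau^{-2}}$. As $b'\ge a$, we obtain
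\[
\ell(Y)\ge F(\tau)+2\arcsinh\sqrt{2+\tau^{-2}},\qquad
F(\tau)=4\arcsinh\tau+2\arcsinh\tfrac1\tau .
\]
We have $F'(\tau)=(4-2/\tau)/\sqrt{1+\tau^2}$. Hence
\begin{align*}
\ell(Y)&\ge F(\tfrac12)+2\arcsinh\sqrt3>4.81+2.63&&\text{if }\tau\le1,\\
\ell(Y)&\ge F(1)+2\arcsinh\sqrt2>5.28+2.29&&\text{if }\tau\ge1 .
\end{align*}
So $\ell(Y)>7.4$. Since $|S|=6\pi<19<7.4\,(1+\frac\pi2)$, Proposition \ref{p:crit} applies. \qed

\section{Covers of even degree}
Beardon \cite{Be} showed that a non-elementary Fuchsian group with a parabolic element has critical exponent greater than $\frac12$. The next lemma is a localized form of this fact, valid for many pairs of cusps at once.
\begin{lem}\label{l:pairs}
Let $m\ge2$. There is a hyperbolic sphere $Z$ with $m$ cusps and one funnel, whose fundamental group is freely generated by loops $\gamma_1,\dots,\gamma_m$ around the cusps, with the following property. For all $i\ne j$ there is a Lipschitz function $u_{ij}$ with Rayleigh quotient less than $\frac14$ and with compact support in a domain $Z_{ij}$ whose fundamental group is $\langle\gamma_i,\gamma_j\rangle$. All $Z_{ij}$ contain the base point.
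\end{lem}
\begin{proof}
Put $\xi_j=2^j$ for $1\le j\le m$, and fix $0<r<2^{-m}/(48m)$. On the upper half-plane define
\[
w_j=-\frac r{z-\xi_j},\qquad y_j=\operatorname{Im}w_j=\frac{r\operatorname{Im}z}{|z-\xi_j|^2}.
\]
Let $\gamma_j$ act by $w_j\mapsto w_j+1$. It pairs the geodesics $\operatorname{Re}w_j=\pm\frac12$, which are the half-circles of radius $r$ centred at $\xi_j\mp r$. The region $\mathcal D$ outside all these half-circles is a fundamental domain for the free group generated by the $\gamma_j$. Let $Z$ be the quotient, with base point in the interior of $\mathcal D$. Let $Z_{ij}$ be the complement in $Z$ of the sides paired by the $\gamma_l$ with $l\ne i,j$.

Let $\theta$ be the Lipschitz function that, for each $l\neq i,j$, vanishes on $|z-\xi_l|\le2r$ and equals $|z-\xi_l|/r-2$ on $2r\le|z-\xi_l|\le3r$, and that equals $1$ elsewhere. Let $\psi$ equal $1$ on $[-R,R]$, vanish outside $[-2R,2R]$, and be affine in between. The vertical line $\beta$ midway between $\xi_i$ and $\xi_j$ cuts $\mathcal D$ into parts $\mathcal D_i$ and $\mathcal D_j$, on the sides of $\xi_i$ and $\xi_j$. On $\mathcal D_i$ put
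\[
u_{ij}=\sqrt{y_i}\,h,\qquad h=\theta\cdot\psi(\log y_i),
\]
and do the same on $\mathcal D_j$ with $y_j$. On $\beta$ we have $y_i=y_j$ and $\theta=1$. So $u_{ij}$ defines a Lipschitz function with compact support in $Z_{ij}$.

Since $\Delta\sqrt{y_i}=-\frac14\sqrt{y_i}$, on $\mathcal D_i$ we have
\[
|\nabla u_{ij}|^2-\tfrac14u_{ij}^2=y_i|\nabla h|^2+\tfrac12\dv(h^2\nabla y_i).
\]
By conformal invariance, the integrals of the two terms on the right may be computed in Euclidean coordinates. We have $\int|\nabla\theta|^2\le8m$, and $y_i\le3r^2$ on the support of $\nabla\theta$. In the coordinate $w_i$ one finds $\int_{\mathcal D_i}y_i|\nabla\psi(\log y_i)|^2\le2/R$. So the first term has integral at most $48mr^2+4/R$.

For the second term, only $\beta$ contributes to the flux. Indeed, $\nabla y_i$ is tangent to the sides paired by $\gamma_i$, and $h$ vanishes on the remaining sides of $\mathcal D_i$. Put $b=\frac12|\xi_i-\xi_j|$. As $R\to\infty$, the integral of the second term tends to
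\[
-\int_0^\infty\frac{rby}{(b^2+y^2)^2}\,dy=-\frac r{2b}\le-2^{-m}r .
\]
By the choice of $r$, the sum of the two integrals is negative for large $R$. The same holds on $\mathcal D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:even}]
Take $m=2^N$. Open each cusp of $Z$ into a funnel with a very short boundary geodesic, by shrinking the paired half-circles slightly. The resulting surfaces converge smoothly to $Z$ on compact sets, while the short geodesics leave every compact set. We can therefore fix such a surface $Z'$ on which the transplanted functions $u_{ij}$ keep the properties in Lemma \ref{l:pairs} and vanish on the $m$ new funnels. Replace each of these funnels by a one-holed torus with the same boundary length.

It remains to close the original funnel. Let $l$ be the length of its boundary geodesic in $Z'$. For odd $k$, a $k$-cycle is conjugate to its square in the symmetric group, so it is a commutator. Hence a one-holed torus with boundary length $l/k$ has a cover $W_k$ of degree $k$ with connected boundary. This cover has genus $(k+1)/2$ and boundary length $l$. The width of the collar of its boundary tends to infinity with $k$. Replace the last funnel by $W_k$. We obtain a closed hyperbolic surface $S$ of genus $m+(k+1)/2$. For all large odd $k$, it contains an isometric copy of a deformation retract of $Z'$ that carries the supports of all the $u_{ij}$.

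Consider a cover of $S$ as in the theorem, with monodromy $\rho$. Each $\gamma_j$ bounds a one-holed torus, so $\rho(\gamma_j)$ is a commutator in the monodromy group. It is not a $d$-cycle. If $d$ is even, this is because a $d$-cycle is an odd permutation. If the cover is normal, a $d$-cycle would generate the monodromy group, and then all commutators would be trivial.

Thus each $\rho(\gamma_j)$ preserves a proper non-empty set of sheets. Since $m\ge2^d$, there are $i\ne j$ for which $\rho(\gamma_i)$ and $\rho(\gamma_j)$ preserve the same such set, say of size $e$. Over the support of $u_{ij}$, the cover then splits into two parts of degrees $e$ and $d-e$. Lift $u_{ij}$, and multiply it by $d-e$ on the first part and by $-e$ on the second. The resulting function has zero sum on each fibre and has the same Rayleigh quotient as $u_{ij}$. So the cover has a new eigenvalue less than $\frac14$.
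\end{proof}

\section{Punctured spheres and tori}
In this section $S$ has genus at most one, and hence at least one cusp. We begin with the choice of the cover.
\begin{lem}\label{l:choice}
Cut $S$ into pieces along disjoint simple closed geodesics. There is a class $\varphi$ that is non-zero on each piece and vanishes on at most two ends of each piece.
\end{lem}
\begin{proof}
We assign values in $\mathbb Z/2$ to the cusps and the cutting geodesics so that, for each piece, the values on its ends add up to zero. These values come from a class on each piece. On a piece of genus one, we can take this class to be non-zero on a non-separating curve. By the Mayer--Vietoris sequence, these classes are the restrictions of a class on $S$.

The dual graph of the decomposition has at most one cycle. If it has one, then all pieces are planar. In that case we give the value $1$ to the geodesics of the cycle and treat the pieces on the cycle first. Otherwise we start with a piece of largest genus. In both cases we then move outwards along the remaining edges, which form trees.

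When a piece is reached, at least one of its ends has no value yet. Give the value $1$ to all such ends but one, and use the last to make the sum zero. Then at most two ends of the piece have the value $0$. A planar piece has at least three ends, so at least one of its ends has the value $1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cusps}}
Put $\ell_0=2\arcsinh1$. Call a simple closed geodesic \emph{short} if its length is less than $\ell_0$. Short geodesics are disjoint. Cut $S$ along all of them, and take $\varphi$ from Lemma \ref{l:choice}.
\begin{claim}\label{c:ends}
A connected $\varphi$-trivial geodesic subsurface $Y$ has at most $3\ell(Y)/\ell_0$ ends.
\end{claim}
\begin{proof}
At most $\ell(Y)/\ell_0$ ends have length $\ell_0$ or more. Every other end of $Y$ is a cusp or a side of a short geodesic. It is therefore a $\varphi$-trivial end of some piece $P$, and each piece has at most two of these.

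Such a piece $P$ meets $Y$. It is not contained in $Y$, because $\varphi$ is non-zero on $P$. So a geodesic $b$ in the frontier of $Y$ meets the interior of $P$. If $b$ lies in that interior, then $b$ is not short. Otherwise $b$ contains an arc in $P$ with both ends on $\partial P$. This arc crosses half-collars of width greater than $\ell_0/2$ twice. In either case, the frontier of $Y$ has length at least $\ell_0$ in the interior of $P$. So there are at most $\ell(Y)/\ell_0$ such pieces.
\end{proof}
As $Y$ has genus at most one, $-\chi(Y)$ is at most its number of ends. By Gauss--Bonnet and Claim \ref{c:ends},
\[
|Y|\le\frac{6\pi}{\ell_0}\,\ell(Y)\le10.7\,\ell(Y).
\]
Summing over components and using Lemma \ref{l:hull}, we get $|A_t|\le11.7\,|\partial A_t|$ in the notation of \S\ref{s:level}. Cheeger's argument, as in \cite{HP}, now gives
\[
\int_Su^2=\int_0^\infty2t\,|A_t|\,dt\le11.7\int_S2u|\nabla u|\le23.4\,\|u\|_2\|\nabla u\|_2 .
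\]
Hence $\lambda(S,\varphi)\ge23.4^{-2}>\frac1{550}$.

For the second statement, apply Lemma \ref{l:choice} to the given pants decomposition. If $S$ has type $(0,3)$, no non-empty geodesic subsurface is $\varphi$-trivial, and Proposition \ref{p:crit} applies directly. Otherwise, by \eqref{e:bracket}, it is enough to check the hypothesis of Claim \ref{c:double} for each pair of pants $P$.

Let $Y$ be as in that claim, and let $Q$ be a component of its intersection with the interior of $P$. Since $\varphi$ is non-zero on $P$, the set $Q$ is not the whole interior. There are no simple closed geodesics in the interior of $P$, so $Q$ has a side that is an orthogeodesic. By symmetry, each such side contributes twice its length to $\ell(Y)$. By the collar theorem, each has length at least $2\arcsinh(1/\sinh1)>1.5$.

If $Q$ has at least two such sides, counting an arc twice when $Q$ lies on both sides of it, then $\ell(Y)>6$. If it has only one, then that arc separates $P$ and so joins a boundary geodesic to itself. By Lemma \ref{l:trig}$(i)$, its length is at least $2\arcsinh(1/\sinh\frac12)>2.8$. Then $\ell(Y)>5.6$. In both cases $\ell(Y)>4.9$. \qed

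\appendix
\section{}
We derive Lemma \ref{l:trig} from the formulas for right-angled polygons in \cite[Chapter 2]{B}.
\begin{proof}[Proof of Lemma \ref{l:trig}]
$(i)$ The pair of pants is the double of a right-angled hexagon. Half of $\eta$ cuts this hexagon into two right-angled pentagons, which are degenerate at cusps. It divides the side of length $\frac a2$ into segments of lengths $x_1$ and $x_2$. The pentagon formula gives
\[
\sinh\tfrac\eta2\,\sinh x_1=\cosh\tfrac b2,\qquad
\sinh\tfrac\eta2\,\sinh x_2=\cosh\tfrac c2 .
\]
Multiply these and use $\sinh x_1\sinh x_2\le\sinh^2\frac a4$.

$(ii)$ Cutting along $a$ gives a pair of pants with boundary lengths $a,a,s$. Let $\delta$ be the distance between the two copies of $a$. The hexagon formula
\[
\cosh\tfrac s2=\sinh^2\tfrac a2\,\cosh\delta-\cosh^2\tfrac a2
\]
is equivalent to $\cosh\frac s4=\sinh\frac a2\sinh\frac\delta2$. The geodesic $b$ has non-zero algebraic intersection number with $a$. So it contains an arc joining the two copies, and $b\ge\delta$.
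\end{proof}

\end{document}
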